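\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{slashed}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[State Stability and the Number of Generations]{State Stability and the Number of Generations \\ in Causal Fermion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Def]{Remark}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cone}{\mathcal{C}^\wedge}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
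\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
The state stability problem for the Minkowski vacuum of a causal fermion system is solved.
It is proven that no Dirac sea configuration is state stable, whatever the masses, the weight
factors and the regularization constants: a state stable vacuum has no sharp masses.
If its mass spectrum consists of narrow bands, which take the role of the generations of
elementary particles, then there are at most three of them, and three can occur only with a
hierarchy of masses. Conversely, state stable vacua with three generations are constructed,
and their bands are shown to be exponentially narrow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of Results}
The theory of causal fermion systems derives physical equations from one variational principle,
the causal action principle (see the textbooks~\cite{cfs, intro}). Its connection to established
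physics rests on the assumption that the Minkowski vacuum, described by one Dirac sea for each
generation of elementary particles, is a stable minimizer. In the continuum limit, this assumption
takes the form of {\em state stability}~\cite[Section~5.6]{PFP}. This is a condition on the Fourier
transform~$\hat{Q}$ of the kernel which describes first variations of the Lagrangian. It says
that moving a particle from the sea to an unoccupied state must not lower the action.
Finster and Kleiner~\cite{noether} assume state stability when they identify their conserved
surface layer integrals with the charge and the energy-momentum of Dirac particles.
The same condition enters the analysis of the dynamics of wave functions in~\cite{dirac}.

Whether state stable vacua exist has remained open. Finster~\cite{reg} constructed regularizations for
which~$\hat{Q}$ has a continuum limit. This limit is determined by the masses and their weights, up to
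five free constants. Finster and Hoch~\cite{vacstab} turned state stability into an action principle for the
masses, with the aim of explaining their ratios, and they reported numerical examples of
state stable Dirac seas. Recently, Finster and Fischer~\cite[Appendix~B.4]{extended} showed that~$\hat{Q}$ is
differentiable, so that the cusps on the mass shells used in~\cite{noether} are absent.
We are not aware of a proof of state stability for any configuration.

In this paper we settle the question. We allow the masses to be distributed according to a general measure,
Dirac sea configurations being the finite sums of atoms. Our results are as follows.
\begin{itemize}
\item[(A)] The mass distribution of a state stable vacuum has no atoms.
In particular, {\em no Dirac sea configuration is state stable} (Theorem~\ref{thmunstable}).
\item[(B)] If the mass spectrum of a state stable vacuum consists of narrow bands, then there are
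{\em at most three} bands. If there are three, the largest mass is much larger than the smallest one
(Theorem~\ref{thmthree}).
\item[(C)] State stable vacua with {\em three} narrow bands exist. The two larger masses can be prescribed
freely, the third being sufficiently small. The widths of the bands are
exponentially small in the mass ratio (Theorem~\ref{thmexist}).
\end{itemize}
By~(A), the numerical examples in~\cite{vacstab} can be state stable only approximately, and the
stability hypothesis in~\cite{noether} is never satisfied. Result~(C) provides the vacua which replace the Dirac seas.
By~(B), vacuum stability alone bounds the number of generations and forces a mass hierarchy.
This is independent of the argument in~\cite[Chapter~3]{cfs}, where three generations are needed in order to obtain
well-posed field equations. All our results concern the continuum limit; we do not construct minimizers
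of the regularized action (see Remark~\ref{remscope}).

The reason for~(A) is that a sharp mass keeps the wave functions coherent over large timelike distances,
and this costs action. In four dimensions, the effect produces a logarithmic singularity of the second derivative
of~$\hat{Q}$, which has the wrong sign and cannot be removed by the regularization.
It is known that decoherence can lower the causal action~\cite[Section~3]{qft}, and the exclusion of
atoms by concavity of a potential is familiar from interaction energies~\cite{balague}.
The reason for~(B) and~(C) is that, for narrow bands, the relevant function of the mass~$\mu$ behaves like
a combination of $1, \mu, \ldots, \mu^5$ and~$\mu^5 \log \mu$. Such a combination has at most three double zeros.

The paper is organized as follows. Section~\ref{secprelim} recalls the setting.
In Section~\ref{secQ} we express~$\hat{Q}$ by one-dimensional integrals and estimate them.
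The results~(A), (B) and~(C) are proven in Sections~\ref{secunstable}, \ref{secthree} and~\ref{secexist}, respectively.
Section~\ref{secoutlook} discusses consequences and open problems.

\section{Preliminaries} \label{secprelim}
\subsection{Bessel Functions}
We set~$Z_n = Y_n + i J_n$ and~$\phi(x) = J_1(x)/x$. The letters~$c$ and~$C$ without subscripts denote positive constants which may change from line to line.
For~$n=1,2$ and~$x>0$ we use the following standard facts (see~\cite[Chapter~10]{dlmf}):
\begin{gather}
|J_n(x)| \leq C \min(x^n, x^{-1/2})\:, \qquad |Y_n(x)| \leq C\, (x^{-n} + x^{-1/2})\:, \label{bes1} \\
Z_n(x) = i \sqrt{\frac{2}{\pi x}}\; e^{-i (x - n\pi/2 - \pi/4)} \big( 1 + O(x^{-1}) \big) \qquad (x \to \infty)\:, \label{bes2} \\
Y_n(x) = \frac{2}{\pi}\, \log x \;J_n(x) + x^{-n}\, \kappa_n(x^2) \:. \label{bes3}
\end{gather}
The expansion~\eqref{bes2} may be differentiated. The functions~$\kappa_n$ are entire, with~$\kappa_1(0)=-2/\pi$
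and~$\kappa_2(t) = -(4+t)/\pi + O(t^2)$. Moreover, $(Z_1(x)/x)' = -Z_2(x)/x$.
From~\eqref{bes1} we get
\beq \label{bes4}
m^2\, |Z_n(ms)| \leq C\, \big( s^{-2} + m^{3/2} s^{-1/2} \big) \qquad \text{for all~$m,s>0$}\:.
\eeq

\subsection{Lorentz Invariant Vacua}
We work in Minkowski space of signature~$(+,-,-,-)$ and denote the open lower mass cone
by~$\cone = \{ q \,|\, q^2>0,\, q^0<0\}$. A {\em mass distribution} is a non-zero finite positive Borel measure~$\nu$
with compact support in~$(0,\infty)$. Its support is the {\em spectrum}, and its moments are~$R_j = \int m^j\, d\nu$.
The kernel of the fermionic projector, as a function of the difference~$\xi$ of two space-time points, is
\[ P(\xi) = \int \frac{d^4k}{(2\pi)^4}\: \hat{P}(k)\, e^{ik\xi}\:, \qquad
\hat{P}(k) = \int (\slashed{k}+m)\, \delta(k^2-m^2)\, \Theta(-k^0)\: d\nu(m) \:. \]
The case~$\nu = \sum_{\beta=1}^g \rho_\beta\, \delta_{m_\beta}$ is a {\em Dirac sea configuration} with masses~$m_\beta$ and
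weight factors~$\rho_\beta>0$. For future-directed timelike~$\xi$ and~$s = \sqrt{\xi^2}$, one has (see~\cite[Section~3]{reg})
\begin{gather}
\int \frac{d^4k}{(2\pi)^4}\: \delta(k^2-m^2)\, \Theta(-k^0)\, e^{ik\xi} = \frac{m}{16 \pi^2 s}\: Z_1(ms)\:, \label{shell} \\
P(\xi) = \int \frac{m^2}{16 \pi^2 s} \Big( Z_1(ms) + i Z_2(ms)\, \frac{\slashed{\xi}}{s} \Big)\, d\nu(m) \:. \label{Pxi}
\end{gather}
Moreover, $P(-\xi) = P(\xi)^*$, where the star is the adjoint with respect to the spin inner product.

\subsection{State Stability}
We follow~\cite[Sections~2.2, 2.3 and~3]{reg}. Away from the light cone, the gradient of the causal Lagrangian with respect to the closed
chain~$A = P(\xi) P(\xi)^*$ is
\[ \M = 2A - \tfrac{1}{2} \Tr A = \slashed{\xi}\, f(\xi^2)\, \Theta(\xi^2)\, \epsilon(\xi^0) \:, \]
where~$\epsilon$ is the sign function. The real function~$f$ has a double pole at zero.
It is extended to the distribution~$\tilde{f} = \text{f.p.}\, f + c_0\, \delta' + c_1\, \delta$ on~$[0,\infty)$,
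where f.p.\ is the Hadamard finite part. This defines the tempered distribution
\[ \tilde{\M} = \int_0^\infty \tilde{f}(z)\, \M_z\, dz \qquad \text{with} \qquad
\M_z(\xi) = \slashed{\xi}\, \delta(\xi^2-z)\, \epsilon(\xi^0) \:. \]
Its Fourier transform~$\hat{\M}$ is supported in~$\{p^2 \geq 0\}$. Hence, for~$q \in \cone$, the convolution in
\beq \label{Qdef}
\hat{Q}(q) = \frac{1}{2} \int \frac{d^4p}{(2\pi)^4}\: \hat{\M}(p)\, \hat{P}(q-p) + c_2 + c_3\, \slashed{q} + c_4\, q^2
\eeq
extends over a compact set. The five real numbers~$c_0, \ldots, c_4$ describe the freedom in the regularization.
We refer to the data~$(\nu, c_0, \ldots, c_4)$ as a {\em vacuum}. By Lorentz invariance,
\[ \hat{Q}(q) = a(\mu)\, \frac{\slashed{q}}{\mu} + b(\mu) \qquad \text{with} \qquad \mu = \sqrt{q^2} \:. \]
The functions~$a$ and~$b$ turn out to be real and continuous.

\begin{Def} \label{defstable}
A vacuum is {\bf state stable} if~$a \geq 0$ and if the function~$a+b$ attains its infimum over~$(0,\infty)$ at
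every point of the spectrum.
\end{Def} \noindent
For Dirac sea configurations this is~\cite[Definition~5.6.2]{PFP} or~\cite[Definition~5.6]{noether}.

\section{The Kernel in Momentum Space} \label{secQ}
\subsection{An Explicit Formula}
We introduce the functions
\begin{align*}
E(m,\mu;s) &= \frac{\pi}{4}\, m^2 \mu^2 s\, \big( Y_1(ms)\, J_2(\mu s) - J_1(ms)\, Y_2(\mu s) \big) \\
&= -\frac{\pi}{4}\, m^2 \mu^2 s\, \im \big( Z_1(ms)\, \overline{Z_2(\mu s)} \big)
\end{align*}
and~$G_{m,\mu}(s) = E(m,\mu;s) + E(\mu,m;s)$. With~$x=ms$ and~$y=\mu s$,
\beq \label{Gxy}
G_{m,\mu}(s) = \frac{\pi m^2}{4s}\: y^2\, \Big( Y_1(x) J_2(y) - J_1(x) Y_2(y) + J_2(x) Y_1(y) - Y_2(x) J_1(y) \Big) .
\eeq

\begin{Lemma} \label{lemmaE}
The function~$E$ extends continuously to~$[0,\infty)^2 \times \C$. It is even and entire in~$s$, and
\begin{gather}
E(0,\mu;s) = 0\:, \qquad E(m,0;s) = m^3\, \phi(ms)\:, \notag \\
E(m,\mu;s) = \frac{m^3}{2} - \frac{m}{16}\, (\mu^2-m^2)^2\, s^2 + O(s^4) \:. \label{Etaylor}
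\end{gather}
Setting~$M=\max(m,\mu)$, we have
\beq \label{Ebound}
|E(m,\mu;s)| \leq C\, m\, M^2 \qquad \text{if~$s \in \R$ or~$|s| \leq 2/M$}\:.
\eeq
\end{Lemma}
\begin{proof}
By~\eqref{bes3},
\beq \label{Eentire}
\begin{split}
E(m,\mu;s) &= \frac{1}{2}\, m^2 \mu^2 s\, \log \Big(\frac{m}{\mu}\Big)\, J_1(ms)\, J_2(\mu s) \\
&\quad + \frac{\pi}{4} \Big( m \mu^2\, \kappa_1(m^2s^2)\, J_2(\mu s) - m^3\, \phi(ms)\, \kappa_2(\mu^2 s^2) \Big) .
\end{split}
\eeq
This gives all claims except the bound for real~$s$. For~$s>0$, the estimates~\eqref{bes1} yield
\[ |x\, Y_1(x) J_2(y)| + |x\, J_1(x) Y_2(y)| \leq C \big( 1 + (x/y)^{2} \big) \:. \]
Multiplying by~$m \mu^2$ gives~\eqref{Ebound}.
\end{proof}

For an even function~$h = h_0 + h_2 s^2 + \cdots$ which is holomorphic near zero, we set
\[ \I[h] = \lim_{t \searrow 0} \Big( \int_t^\infty h(s)\, \frac{ds}{s^3} - \frac{h_0}{2t^2} + h_2 \log t \Big) , \]
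provided that the integral converges at infinity. A change of variables gives
\beq \label{Iscale}
\I[h(\lambda \,\cdot)] = \lambda^2 \big( \I[h] - h_2 \log \lambda \big) \qquad (\lambda>0)\:.
\eeq
Suppose that~$h$ is entire and that~$|h| \leq H$ on~$\R$ and on the disc~$|s| \leq 2/L$. Splitting the integral at~$s=1/L$ and
using the Cauchy estimates, we obtain
\beq \label{Ibound}
\big| \I[h] + h_2 \log L \big| \leq C\, H L^2 \:.
\eeq

To a mass distribution we associate the probability measures~$\rho = \nu/R_0$ and~$\sigma = m^3 \nu/R_3$.
We write~$\la \cdots \ra$ for the integral over~$m$ with respect to~$\rho$, and we set~$\bar{m} = \int m\, d\sigma = R_4/R_3$.
Next, we define
\begin{gather}
\Gamma(s) = \iint \frac{2\, G_{m,m'}(s)}{m^3+m'^3}\: d\sigma(m)\, d\rho(m') = \frac{1}{R_0 R_3} \iint G_{m,m'}(s)\: d\nu(m)\, d\nu(m') \:, \label{Gamma} \\
\A_0(\mu) = \I \big[ \Gamma\, \la E(m,\mu;\cdot) \ra \big] \:, \quad
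\B_0(\mu) = \I \big[ \Gamma\, \la E(\mu,m;\cdot) \ra \big] \:, \quad U_0 = \A_0+\B_0 \:. \label{AB}
\end{gather}
A real polynomial~$W = \sum_{j=0}^5 w_j\, \mu^j$ is called {\em admissible} if
\beq \label{admissible}
2 w_1 + \bar{m}\, w_2 = 0 \:.
\eeq

\begin{Prp} \label{prpQ}
For every vacuum there is an admissible polynomial~$W$ such that
\begin{align*}
\frac{64 \pi^6}{R_0^2 R_3}\: \mu^3\, a(\mu) &= \A(\mu) := \A_0(\mu) + w_0 + w_2 \mu^2 + w_4 \mu^4 \:, \\
\frac{64 \pi^6}{R_0^2 R_3}\: \mu^3\, b(\mu) &= \B(\mu) := \B_0(\mu) + w_1 \mu + w_3 \mu^3 + w_5 \mu^5 \:.
\end{align*}
For given~$\nu$, every admissible polynomial arises from a choice of~$c_0, \ldots, c_4$.
\end{Prp}
\begin{proof}
Computing the vector part of the closed chain from~\eqref{Pxi}, we find
\beq \label{fform}
f(s^2) = -\frac{R_0 R_3}{32 \pi^5}\: \frac{\Gamma(s)}{s^4} \:.
\eeq
By~\eqref{Etaylor}, the polar part of~\eqref{fform} agrees with that in~\cite[Section~3]{reg}.

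We next compute the convolution in~\eqref{Qdef} with~$\tilde{\M}$ replaced by~$\M_z$, where~$z=s^2>0$.
If~$\hat{P}$ is multiplied by~$e^{\eta k^0}$ with~$\eta>0$, then~$P$ becomes a smooth multiplier, and the convolution theorem applies.
On the hyperboloid~$\xi^2=z$ we have~$|(\xi^0 - i\eta)^2 - |\vec{\xi}|^2| \geq z$. Hence the regularized kernels are polynomially
bounded there, uniformly for~$\eta \leq 1$. Letting~$\eta \searrow 0$, we conclude that in~$\cone$ the convolution
is the Fourier transform of~$\M_z P$.

Exchanging the roles of position and momentum in~\eqref{shell} and differentiating in~$q$, we get for~$q \in \cone$
\[ \int \delta(\xi^2-z)\, \Theta(\xi^0)\, e^{-iq\xi} \begin{pmatrix} 1 \\ \slashed{\xi} \end{pmatrix} d^4\xi
= \frac{\pi^2 s}{\mu} \begin{pmatrix} \overline{Z_1(\mu s)} \\[2pt] -i s\, \overline{Z_2(\mu s)}\; \slashed{q}/\mu \end{pmatrix} . \]
By~\eqref{Pxi}, the future sheet of the hyperboloid therefore contributes
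\[ \int \frac{m^2 s}{16 \mu} \Big( -i Z_1(ms)\, \overline{Z_2(\mu s)}\; \frac{\slashed{q}}{\mu} + i Z_2(ms)\, \overline{Z_1(\mu s)} \Big)\, d\nu(m) \:. \]
The past sheet contributes the adjoint. Thus
\beq \label{Qz}
\frac{1}{2} \int \frac{d^4p}{(2\pi)^4}\: \hat{\M}_z(p)\, \hat{P}(q-p)
= -\frac{R_0}{4 \pi \mu^3}\: \Big\la E(m,\mu;s)\, \frac{\slashed{q}}{\mu} + E(\mu,m;s) \Big\ra .
\eeq
The map~$z \mapsto \M_z$ is smooth on~$[0,\infty)$ with values in the tempered distributions, because a smooth even function
of~$\xi^0$ is a smooth function of~$(\xi^0)^2$. Moreover, convolution with~$\hat{P}$ maps distributions supported in~$\{p^2 \geq 0\}$
continuously to distributions on~$\cone$. The right side of~\eqref{Qz} is entire in~$z$. Hence we may apply~$\tilde{f}$ to~\eqref{Qz}.

In view of~\eqref{fform}, the finite part of~$f$ gives~$\A_0$ and~$\B_0$. By~\eqref{Etaylor}, the terms with~$c_0$ and~$c_1$
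contribute to the pair~$(\A, \B)$ arbitrary multiples of
\beq \label{counter}
\big( R_1 \mu^4 - 2 R_3 \mu^2 + R_5,\; R_0 \mu^5 - 2 R_2 \mu^3 + R_4 \mu \big) \qquad \text{and} \qquad \big( R_3,\; R_0 \mu^3 \big) \:.
\eeq
The terms with~$c_2$, $c_3$ and~$c_4$ contribute arbitrary multiples of~$(0,\mu^3)$, $(\mu^4,0)$ and~$(0,\mu^5)$.
These five pairs span the hyperplane~\eqref{admissible}.
\end{proof}

Changing~$c_2$, we can arrange that the infimum in Definition~\ref{defstable} is zero. Hence~$\nu$ belongs to a
state stable vacuum if and only if there is an admissible~$W$ such that~$U := U_0 + W = \A + \B$ satisfies
\beq \label{stable}
U \geq 0 \;\text{ on } (0,\infty)\:, \qquad U = 0 \;\text{ on } \supp \nu\:, \qquad \A \geq 0 \;\text{ on } (0,\infty) \:.
\eeq
This property is invariant under a rescaling of all masses. Indeed, $E(\lambda m, \lambda \mu; s) = \lambda^3 E(m,\mu;\lambda s)$,
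and the logarithmic term in~\eqref{Iscale} is a combination of the pairs~\eqref{counter}.
We may therefore assume that the spectrum lies in~$(0,1]$.

\subsection{Basic Estimates}
By Lemma~\ref{lemmaE} and homogeneity, the first integrand in~\eqref{Gamma} is continuous on~$[0,1]^2 \times \C$,
with the value one at~$m=m'=0$. It is bounded for~$s \in \R$ and for~$|s| \leq 2$.
Thus~$\Gamma$, $\A_0$ and~$\B_0$ are defined for any two probability measures~$\rho$ and~$\sigma$ on~$[0,1]$.

\begin{Lemma} \label{lemmaest}
Let~$\rho$ and~$\sigma$ be probability measures on~$[0,1]$. The following statements hold with absolute constants.
\begin{itemize}
\item[(i)] If~$\mu \leq 1$, then~$|\A_0| \leq C\, \la m \mu^2 + m^3 \ra$ and~$|\B_0| \leq C\, \la \mu^3 + m^2 \mu \ra$.
\item[(ii)] If~$\mu \geq 1$, then~$\A_0 \geq -C\, \la m \ra\, \mu^4$ and~$|\B_0 - \frac{1}{16}\, \mu^5 \log \mu| \leq C \mu^5$.
\item[(iii)] If~$\rho$ and~$\sigma$ converge weakly, then~$\A_0$ and~$\B_0$ converge locally uniformly on~$(0,\infty)$.
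\item[(iv)] If~$\rho=\delta_0$, then~$\A_0=0$ and~$\B_0 = \mu^3\, \Phi(\mu)$, where~$\Phi \in C^1([0,\infty)) \cap C^3((0,\infty))$
and~$\Phi'''>0$. If also~$\sigma=\delta_0$, then~$\Phi = \mu^2\, (\frac{1}{16} \log \mu + \I[\phi])$.
\end{itemize}
\end{Lemma}
\begin{proof}
Part~(i) follows from~\eqref{Ebound} and~\eqref{Ibound} with~$L=1$. For~(ii) we take~$L=\mu$. By~\eqref{Etaylor}, the coefficient~$h_2$
satisfies~$h_2 \leq C \la m \ra$ in the case of~$\A_0$, and~$h_2 = -\mu^5/16 + O(\mu^3)$ in the case of~$\B_0$.
In~(iii), the arguments of~$\I$ converge locally uniformly on~$\C$ and are uniformly bounded on~$\R$.

If~$\rho=\delta_0$, then~$\Gamma(s) = 2 \int \phi(ms)\, d\sigma(m)$ and~$\Phi(\mu) = \I[\Gamma\, \phi(\mu\, \cdot)]$.
The derivatives of~$\phi$ are bounded and decay like~$x^{-3/2}$. This gives the stated regularity and
\[ \Phi'''(\mu) = 2 \int d\sigma(m) \int_0^\infty \phi(ms)\, \phi'''(\mu s)\, ds \:. \]
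For~$m=0$, the inner integral equals~$1/(16\mu)$. For~$m>0$ it is positive as well, because
\[ \phi'''(x) = \frac{2}{\pi} \int_0^1 t^3 \sqrt{1-t^2}\, \sin(xt)\, dt \:, \qquad
\int_0^\infty \phi(ms) \sin (\omega s)\, ds = \frac{\omega - \sqrt{(\omega^2-m^2)_+}}{m^2} \]
for~$\omega>0$ (see~\cite[10.9.4]{dlmf} and~\cite[6.693.1]{gradshteyn}).
The last claim follows from~\eqref{Iscale}, since~$\phi(x) = \frac{1}{2} - \frac{x^2}{16} + \cdots$.
\end{proof}

\section{Instability of Dirac Seas} \label{secunstable}
\begin{Thm} {\bf (no sharp masses)} \label{thmunstable}
Assume that the mass distribution has an atom at~$m_0$. Then, for every choice of~$c_0, \ldots, c_4$, the function~$a+b$
is strictly concave in a neighborhood of~$m_0$. Consequently, the mass distribution of a state stable vacuum has no atoms,
and no Dirac sea configuration is state stable.
\end{Thm}

The proof is based on the fact that~$U_0''$ is a logarithmic potential, up to a continuous function.
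For later use, we allow the measure to charge the point~$m=0$.

\begin{Prp} \label{prplog}
Let~$\nu$ be a finite positive measure on~$[0,1]$ with~$R_3>0$. Let~$\varsigma$ be the image of the measure
\[ (m\, m'\, m'')^{3/2}\; d\nu(m)\, d\nu(m')\, d\nu(m'') \]
under the map~$(m,m',m'') \mapsto m+m'-m''$. Then~$U_0 \in C^1((0,\infty))$, its derivative is locally absolutely continuous, and
\beq \label{logpot}
U_0''(\mu) = \frac{\mu^{3/2}}{R_0^2 R_3} \int \log |\mu-t|\: d\varsigma(t) + \text{\rm (a continuous function)} \:.
\eeq
If~$\nu$ has an atom at~$m_0>0$, then~$U_0''(\mu) \to -\infty$ as~$\mu \to m_0$.
\end{Prp}
\begin{proof}
By~\eqref{Eentire}, the region~$s \leq 1$ contributes a smooth function of~$\mu$. For~$s \geq 1$, we use~\eqref{bes2} if~$ms \geq 1$
and~\eqref{bes4} if~$ms \leq 1$. This gives, uniformly in~$m \in [0,1]$,
\[ m^2 Z_n(ms) = i\, m^{3/2} \sqrt{\frac{2}{\pi s}}\; e^{-i(ms - n\pi/2 - \pi/4)} + O(s^{-3/2}) \:. \]
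Hence
\[ G_{m,\mu}(s) = (m\mu)^{3/2} \cos \big( (\mu-m) s \big) + r(m,\mu,s) \:, \]
where~$|r| \leq C/s$ for~$m,\mu \in [0,1]$. For~$\mu$ in a compact subset of~$(0,\infty)$, we also
have~$|\partial_\mu^j r| \leq C s^{j-1}$ for~$j \leq 2$.

We insert this into both factors of~$\Gamma\, \la G_{m,\mu} \ra$. After two derivatives in~$\mu$, every term containing a remainder is~$O(s)$,
and is thus integrable with respect to~$s^{-3} ds$. These terms contribute a $C^2$-function. In the main term we multiply the two cosines
and use the symmetry in the two masses in~$\Gamma$. Up to a $C^2$-function, we obtain
\[ U_0(\mu) = \frac{\mu^{3/2}}{R_0^2 R_3} \int \psi(\mu-t)\, d\varsigma(t) \qquad \text{with} \qquad
\psi(\omega) = \int_1^\infty \cos(\omega s)\, \frac{ds}{s^3} \:. \]
The function~$\psi$ is~$C^1$, and~$\psi''(\omega) = \operatorname{Ci}(|\omega|)$ is the sum of~$\log|\omega|$ and an entire function.
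This proves~\eqref{logpot}.

If~$m_0>0$ is an atom, then~$\varsigma(\{m_0\}) \geq m_0^{9/2}\, \nu(\{m_0\})^3 > 0$. Since~$\varsigma$ is positive and compactly supported,
the integral in~\eqref{logpot} is at most~$\varsigma(\{m_0\}) \log|\mu-m_0| + C$ near~$m_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmunstable}]
By Proposition~\ref{prpQ}, the function~$a+b$ is a positive multiple of~$\mu^{-3} (U_0+W)$.
Proposition~\ref{prplog} shows that its derivative is absolutely continuous near~$m_0$, and that its second derivative
tends to~$-\infty$ there. A strictly concave function has no interior minimum.
\end{proof}

\section{The Number of Generations} \label{secthree}
In view of Theorem~\ref{thmunstable}, a generation must be described by a narrow band of masses.

\begin{Def}
A vacuum consists of~$g$ {\bf generations} of {\bf separation}~$\theta$ and {\bf width}~$\delta$ if there are
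points~$m_1 < \cdots < m_g$ in the spectrum such that
\[ m_{\beta+1} \geq (1+\theta)\, m_\beta \qquad \text{and} \qquad \supp \nu \subset \bigcup_{\beta=1}^g \big[ (1-\delta)\, m_\beta,\, m_\beta \big] \:. \]
\end{Def}

\begin{Thm} {\bf (at most three generations)} \label{thmthree}
For all~$\theta>0$ and~$K>1$ there is~$\delta>0$ with the following property.
If a state stable vacuum consists of~$g$ generations of separation~$\theta$ and width~$\delta$, then~$g \leq 3$.
If~$g=3$, then~$m_3 \geq K m_1$.
\end{Thm}
We point out that no bounds are assumed on the weights, on the constants~$c_0, \ldots, c_4$ or on the ratio~$m_g/m_1$.
The generations may thus live on many different scales. We first analyze the scale of the largest mass, and then all smaller scales.

\subsection{An Expansion for Small Masses}
\begin{Lemma} \label{lemmasmall}
Let the spectrum lie in~$(0,1]$. There is a polynomial~$p$ of degree at most three, whose coefficients are bounded by an absolute constant,
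such that for~$0<\mu \leq 1/2$,
\beq \label{small}
\big| U_0(\mu) - p(\mu) - \gamma\, \mu^3 \log \mu \big| \leq C\, \big( \la m^{3/2} \ra\, \mu^{7/2} + \mu^5 \big)\, |\log \mu| \:.
\eeq
Here
\beq \label{gamma}
\gamma = \frac{1}{4}\, \big\la m^2\, I(m) \big\ra \qquad \text{with} \qquad I(m) = \int_0^\infty \Gamma(s)\, J_2(ms)\, \frac{ds}{s} \:, \quad |I(m)| \leq C \:.
\eeq
\end{Lemma}
\begin{proof}
For fixed~$m$ and~$s$, we expand~$G_{m,\mu}(s)$ as~$\mu \searrow 0$, keeping the terms~$1$, $\mu$, $\mu^2$, $\mu^3$ and~$\mu^3 \log \mu$.
By~\eqref{Eentire}, the coefficients are even entire functions of~$s$, bounded for~$|s| \leq 2$, and the coefficient of~$\mu^3 \log \mu$
is~$\frac{1}{4} m^2 s^2 J_2(ms)$. By~\eqref{Gxy} and~\eqref{bes4}, they are~$O(s^{3/2} \log s)$ at infinity, uniformly in~$m$.
Multiplying by~$\Gamma$ and applying~$\I$ and~$\la \cdots \ra$ gives~$p$ and~$\gamma$.

It remains to estimate the remainder. For~$|s| \leq 2$, it is at most~$C (m \mu^4 + \mu^5) |\log \mu|$ by~\eqref{Eentire}.
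The Cauchy estimates give the same bound for the contribution of the region~$s \leq 1$.
For~$s \geq 1$ we use~\eqref{Gxy}. The remainders of the functions~$y^2 J_n(y)$ and~$y^2 Y_n(y)$ beyond third order are
bounded, up to a constant, by
\[ \min(y^4, y^3)\, (1+|\log y|) \:. \]
For~$y^2 J_2(y)$ the logarithm can be omitted, and for~$y^2 J_1(y)$ we have the bound~$\min(y^5,y^3)$.
The factors~$m^2 J_n(x)$ and~$m^2 Y_n(x)$ are~$O(m^{3/2} s^{-1/2})$, except for an additional term~$O(m/s)$ in the case of~$Y_1$
and an additional term~$O(s^{-2})$ in the case of~$Y_2$. Hence the contribution of the region~$s \geq 1$ is at most a constant times
\begin{align*}
\int_1^\infty \Big( \frac{m^{3/2}}{s^{9/2}}\, \min(y^4,y^3)\, (1+|\log y|) &+ \frac{m}{s^5}\, \min(y^4,y^3) + \frac{1}{s^6}\, \min(y^5,y^3) \Big)\, ds \\
&\leq C\, \big( m^{3/2} \mu^{7/2} + m \mu^4 + \mu^5 \big)\, |\log \mu| \:.
\end{align*}
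Finally, $m \mu^4 \leq m^{3/2} \mu^{7/2} + \mu^5$.
\end{proof}

\subsection{The Scale of the Largest Mass}
We prove Theorem~\ref{thmthree} by contradiction. Assume that there is a sequence of state stable vacua, labeled by~$k$,
which violate the conclusion and whose widths tend to zero. We normalize the largest mass to one and denote the
masses~$m_\beta$ in decreasing order by~$1=M_1 > M_2 > \cdots$. We choose~$W_k$ such that~\eqref{stable} holds and set
\[ N_k = 1 + \sum_{j=0}^5 |w_j| \:, \qquad u_k = \frac{U_k}{N_k} \:. \]
We pass to subsequences without changing the notation. Thus we may assume that~$M_2, M_3$ (and~$M_4$, if present) converge,
that~$\rho_k \to \rho$ and~$\sigma_k \to \sigma$ weakly on~$[0,1]$, and that the polynomials~$W_k/N_k$ converge.
Moreover, $N_k$ converges in~$[1,\infty]$. By Lemma~\ref{lemmaest}~(iii), the~$u_k$ converge locally uniformly on~$(0,\infty)$ to a function~$u \geq 0$.
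This function vanishes at every positive limit of points of the spectra, and in particular at~$\mu=1$.

\begin{Lemma} \label{lemmatop}
The function~$u$ has at most two zeros in~$(0,\infty)$. As~$\mu \searrow 0$, one of the following cases occurs.
\begin{itemize}
\item[(a)] $u$ is not~$o(\mu^2)$.
\item[(b)] The only positive zero is~$\mu=1$, and~$u$ is not~$o(\mu^3)$.
\item[(c)] The only positive zero is~$\mu=1$, the sequence~$N_k$ is bounded, $\rho=\delta_0$, and the
coefficient~$w_4$ of~$W_k$ has a non-zero limit.
\end{itemize}
\end{Lemma}
\begin{proof}
If~$N_k \to \infty$, then~$u$ is a non-zero polynomial of degree at most five, whose positive zeros are at least double.
If it has two of them, we are in case~(a). Otherwise we are in case~(b).

Now let~$N_k$ be bounded. Then~$u$ is a positive multiple of~$U_0+W$, where~$U_0$ is formed with~$\rho$ and~$\sigma$, and~$W=\lim W_k$.
Since the generations are separated and their widths tend to zero, the restriction of~$\rho$ to~$(0,1]$ is purely atomic.
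If it had an atom~$m_0$, then~$\sigma$ would be proportional to~$m^3 \rho$. By Proposition~\ref{prplog}, $u$ would be strictly concave near~$m_0$,
although~$u \geq 0$ and~$u(m_0)=0$. Hence~$\rho=\delta_0$.

In particular, the smallest mass tends to zero. Evaluating~$U_k$ there and using Lemma~\ref{lemmaest}~(i), we get~$w_0=0$.
By Lemma~\ref{lemmaest}~(iv), the inequalities in~\eqref{stable} become in the limit
\[ w_1 \mu + w_2 \mu^2 + O(\mu^3) \geq 0 \qquad \text{and} \qquad w_2 \mu^2 + w_4 \mu^4 \geq 0 \:. \]
Thus~$w_1 \geq 0$ and~$w_2 \geq 0$. Now~\eqref{admissible} gives~$w_1=0$ and~$w_2 \int m\, d\sigma=0$.

If~$w_2>0$, then~$\sigma=\delta_0$. Hence~$(U_0+W)/\mu^2$ is the sum of~$\frac{1}{16} \mu^3 \log \mu$ and a cubic polynomial.
Its fourth derivative is positive, so it has at most two double zeros. We are in case~(a).

If~$w_2=0$, then~$(U_0+W)/\mu^3 = \Phi + w_3 + w_4 \mu + w_5 \mu^2$ has a positive third derivative.
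By Rolle's theorem, it has no double zero in~$[0,\infty)$ other than~$\mu=1$. If its value at~$\mu=0$ is non-zero, we are in case~(b).
Otherwise its derivative at~$\mu=0$ is non-zero. This derivative equals~$w_4$, because~$\phi'(0)=0$ implies~$\Phi'(0)=0$. We are in case~(c).
\end{proof}

The lemma shows that~$M_3 \to 0$. This rules out that~$g=3$ and~$m_3 < K m_1$.
It remains to derive a contradiction in the case~$g \geq 4$.

\subsection{The Smaller Scales}
We consider functions of the form
\beq \label{Fform}
F(\mu) = f_0 + f_1 \mu + f_2 \mu^2 + f_3 \mu^3 + f_*\, \mu^3 \log \mu + f_4 \mu^4 \:.
\eeq
A non-constant function of this form has {\em at most two local minima} in~$(0,\infty)$. Indeed, three minima would give five zeros of~$F'$.
But~$F'''' = 6 f_*/\mu + 24 f_4$ either has at most one zero or vanishes identically, so that~$F'$ has at most four zeros.

We measure the size of~$F$ on the scale~$\lambda$ by the coefficients of~$F(\lambda\, \cdot)$,
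\[ \|F\|'_\lambda = \sum_{j=0}^2 |f_j|\, \lambda^j + \lambda^3 \big( |f_3 + f_* \log \lambda| + |f_*| \big) \:, \qquad
\|F\|_\lambda = \|F\|'_\lambda + |f_4|\, \lambda^4 \:. \]
For~$0<t \leq 1$ we have
\beq \label{descent}
\|F\|_{t\lambda} \geq \frac{t^3}{1+|\log t|}\: \|F\|'_\lambda \:.
\eeq
We say that a sequence of non-zero functions~$F_k$ of the form~\eqref{Fform} {\em approximates~$u_k$ at~$M_\beta$} if
\beq \label{approx}
\sup_{1/2 \leq y \leq 2} \big| u_k(M_\beta\, y) - F_k(M_\beta\, y) \big| = o\big( \|F_k\|_{M_\beta} \big) \:.
\eeq
In this case, a subsequence of~$F_k(M_\beta\, \cdot)/\|F_k\|_{M_\beta}$ converges to a non-zero function of the form~\eqref{Fform}.
The limit is analytic, is non-negative on~$[1/2,2]$ and vanishes at~$y=1$. It therefore has a strict local minimum at~$y=1$.
Hence~$F_k$ has a local minimum at a point~$(1+o(1))\, M_\beta$. Since the generations are separated,
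different values of~$\beta$ give different minima.

By Lemma~\ref{lemmasmall}, there are functions~$F_k$ of the form~\eqref{Fform} with bounded coefficients such that for~$\mu \leq 1/2$,
\beq \label{error}
|u_k(\mu) - F_k(\mu)| \leq C\, \big( \la m^{3/2} \ra\, \mu^{7/2} + \mu^5 \big)\, |\log \mu| \:.
\eeq
Here~$f_* = \gamma/N_k$ and~$f_4 = w_4/N_k$. We may assume that the~$F_k$ converge to a function~$F$. Then~$u = F + o(\mu^3)$.

Assume first that~$M_2$ has a positive limit. Then~$u$ has two zeros, so we are in case~(a), and one of the coefficients~$f_0, f_1, f_2$ of~$F$ is non-zero.
Let~$q_k$ be the part of~$F_k$ of degree at most two. We have~$\|q_k\|_\lambda \geq c \lambda^2$ and~$|u_k - q_k| \leq C \mu^3 |\log \mu|$.
Hence~$q_k$ approximates~$u_k$ at~$M_3$ and at~$M_4$. But a non-constant polynomial of degree at most two does not have two local minima.

From now on, let~$M_2 \to 0$. We claim that~$F_k$ approximates~$u_k$ at~$M_2$, $M_3$ and~$M_4$. This gives three local minima of~$F_k$,
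and thus the desired contradiction.

In cases~(a) and~(b) we have~$\|F_k\|'_1 \geq c$. By~\eqref{descent}, $\|F_k\|_\lambda \geq c\, \lambda^3/(1+|\log \lambda|)$, and
the claim follows from~\eqref{error}.

In case~(c), we set~$\lambda = M_2$ and denote by~$\tau$ the $\rho_k$-measure of the heaviest generation.
The limit measure~$\sigma$ is supported in~$\{0,1\}$, and~$\Gamma$ converges boundedly to~$\sigma(\{0\}) + 2 \sigma(\{1\})\, \phi$.
Since~$J_2(s)/s = -\phi'(s)$ and~$\phi(0)=1/2$, we have, uniformly for~$m$ in the heaviest generation,
\[ I(m) \longrightarrow \frac{1}{2}\, \sigma(\{0\}) + \frac{1}{4}\, \sigma(\{1\}) \geq \frac{1}{4} \:. \]
Hence~\eqref{gamma} gives~$\gamma \geq c \tau - C \lambda^2$. As~$N_k$ is bounded, it follows that
\[ \la m^{3/2} \ra \leq \tau + \lambda^{3/2} \leq C\, \big( |f_*| + \lambda^{3/2} \big) \:. \]
On the other hand, $\|F_k\|_\lambda \geq c\, (|f_*|\, \lambda^3 + \lambda^4)$, because~$f_4$ has a non-zero limit. Thus~\eqref{error} yields
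\beq \label{error2}
|u_k(t\lambda) - F_k(t\lambda)| \leq C\, \|F_k\|_\lambda\; \lambda^{1/2}\, t^{7/2}\, |\log (t\lambda)| \qquad \text{for~$0<t \leq 2$}\:.
\eeq
This proves~\eqref{approx} at~$M_2$. The corresponding limit function vanishes at~$y=1$, so it is not a multiple of~$y^4$.
Hence~$\|F_k\|'_\lambda \geq c\, \|F_k\|_\lambda$. We now apply~\eqref{descent} and~\eqref{error2} with~$t=M_\beta/\lambda$ for~$\beta=3,4$.
The left side of~\eqref{approx}, divided by~$\|F_k\|_{M_\beta}$, is at most
\[ C\, \lambda^{1/2}\, t^{1/2}\, \big( 1+|\log \lambda| \big) \big( 1+|\log t| \big)^2 \:, \]
which tends to zero. This proves the claim and completes the proof of Theorem~\ref{thmthree}.

\section{State Stable Vacua with Three Generations} \label{secexist}
\begin{Thm} {\bf (existence)} \label{thmexist}
Let~$0<m_2<m_3$ and~$\delta>0$. There is~$c>0$ such that for every sufficiently small~$m_1>0$ there is a state stable vacuum
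with the following properties.
\begin{itemize}
\item[(i)] The spectrum is the union of three non-empty sets~$\Sigma_\beta \subset [(1-\delta) m_\beta, (1+\delta) m_\beta]$.
\item[(ii)] The diameter of~$\Sigma_\beta$ is positive and at most~$m_\beta \exp \big( -c\, (m_3/m_1)^{3/2} \big)$.
\end{itemize}
\end{Thm} \noindent
The rest of this section gives the proof. By scaling we may assume that~$m_3 = 1/2$. We write~$\eps=m_1$.

\subsection{The Limiting Profile}
For~$\rho=\sigma=\delta_0$, the function~$U_0$ is given by Lemma~\ref{lemmaest}~(iv). By Hermite interpolation, there are real numbers~$v_2, \ldots, v_5$ such that
\[ \Omega(\mu) := \mu^5 \Big( \frac{\log \mu}{16} + \I[\phi] \Big) + \sum_{j=2}^5 v_j\, \mu^j =: \mu^2\, \chi(\mu) \]
has double zeros at~$m_2$ and~$m_3$. The function~$\chi$ lies in~$C^2([0,\infty))$, and~$\chi''''>0$. Thus~$\chi$ has no further zeros in~$(0,\infty)$.
By Rolle's theorem, the strictly convex function~$\chi''$ has two zeros in~$(m_2,m_3)$. It is therefore positive on~$[0,m_2]$ and on~$[m_3,\infty)$.
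We conclude that~$\Omega>0$ on~$(0,\infty) \setminus \{m_2,m_3\}$ and that
\[ \Omega''(m_2)>0\:, \qquad \Omega''(m_3)>0\:, \qquad v_2 = \chi(0)>0\:, \qquad v_4 = \chi''(0)/2>0 \:. \]

Let~$e_2$ and~$e_3$ be the affine functions with~$e_\beta(m_\alpha) = \delta_{\alpha\beta}$ for~$\alpha,\beta \in \{2,3\}$. We introduce the windows
\[ I_1 = \eps\, [1-\delta, 1+\delta] \qquad \text{and} \qquad I_\beta = m_\beta \Big[ 1-\frac{\delta}{3}, 1+\frac{\delta}{3} \Big] \quad (\beta=2,3) \:. \]
We decrease~$\delta$ such that~$\delta \leq 1/4$, that~$\Omega''>0$ on~$I_2 \cup I_3$, and that~$e_\beta - |e_\alpha| \geq 1/2$ on~$I_\beta$
whenever~$\{\alpha,\beta\}=\{2,3\}$. For small~$\eps$, the three windows are disjoint subsets of~$(0,1)$.

\subsection{A Fixed Point Argument}
Let~$\mathcal{K}$ be the set of positive measures~$\nu$ on~$I_1 \cup I_2 \cup I_3$ with
\[ \int_{I_1} m^3\, d\nu = 1 \qquad \text{and} \qquad \int_{I_\beta} m^3\, d\nu = \frac{3\eps}{2 m_\beta} \quad (\beta=2,3)\:. \]
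It is convex and weakly compact. Uniformly for~$\nu \in \mathcal{K}$, the measures~$\rho$ and~$\sigma$ tend to~$\delta_0$ as~$\eps \searrow 0$,
and~$\la m^j \ra \leq C \eps^j$ for~$0 \leq j \leq 3$. Moreover, $R_3 = 1+O(\eps)$ and~$|R_4 - 4\eps| \leq 2\delta\eps$.
Hence~$r := \bar{m}/4$ satisfies~$|r-\eps| \leq \frac{2}{3}\, \delta \eps$ for small~$\eps$. In particular, $r \in I_1$.

For~$0<\eta \leq 1$ and~$t=(t_1,t_2,t_3) \in [-\eta,\eta]^3$ we set
\[ W(\mu) = v_2\, (\mu-r)^2 + \sum_{j=3}^5 v_j\, \mu^j + t_1\, \eps^2 + \mu^3 \big( t_2\, e_2(\mu) + t_3\, e_3(\mu) \big) \:. \]
By our choice of~$r$, this polynomial is admissible. Lemma~\ref{lemmaest} gives the following estimates for~$U=U_0+W$,
uniformly in~$\nu$ and~$t$, with constants independent of~$\eps$ and~$\eta$:
\begin{align}
\big| U - v_2\, (\mu-r)^2 - t_1\, \eps^2 \big| &\leq C\, (\mu+\eps)^3 && \text{for~$\mu \leq 1$} \label{light} \\
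U - \Omega - \mu^3\, (t_2\, e_2 + t_3\, e_3) &\longrightarrow 0 && \text{locally uniformly as~$\eps \searrow 0$} \label{heavy} \\
U &\geq \tfrac{1}{16}\, \mu^5 \log \mu - C \mu^5 && \text{for~$\mu \geq 1$} \:. \label{large}
\end{align}

We first show that~$U>0$ outside the windows. If~$\mu \notin I_1$, then~$|\mu-r| \geq \delta\, (\mu+\eps)/9$. For such~$\mu \leq 1$, the estimate~\eqref{light} gives
\[ U(\mu) \geq (\mu+\eps)^2 \Big( \frac{v_2\, \delta^2}{81} - \eta - C\, (\mu+\eps) \Big) \:. \]
This is positive for~$\mu \leq \mu_0$, if~$\mu_0$, $\eta$ and~$\eps$ are small. By~\eqref{large}, $U$ is positive for~$\mu \geq \mu_1$, if~$\mu_1$ is large.
On~$[\mu_0,\mu_1] \setminus (I_2 \cup I_3)$, the function~$\Omega$ has a positive lower bound. By~\eqref{heavy}, $U$ is positive there as well,
if first~$\eta$ and then~$\eps$ are chosen small.

Next, Lemma~\ref{lemmaest}~(i) and~(ii) imply that for all~$\mu>0$,
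\[ \A(\mu) \geq v_2\, (r^2+\mu^2) - \eta\, \eps^2 + (v_4 - C\eta)\, \mu^4 - C\eps\, (\eps^2+\mu^2+\mu^4) \:. \]
This is positive for small~$\eta$ and~$\eps$. We now fix~$\eta$ so small that these conclusions hold, and that the second derivative
of~$\Omega + \mu^3 (t_2 e_2 + t_3 e_3)$ is bounded below on~$I_2 \cup I_3$ by a positive constant, uniformly in~$t$.

Let~$\ell_\beta = \min_{I_\beta} U$. By~\eqref{light}, $\ell_1 = t_1 \eps^2 + O(\eps^3)$. For~$\beta=2,3$ we use~\eqref{heavy}.
If~$t_\beta=-\eta$, then~$U(m_\beta) = -\eta\, m_\beta^3 + o(1)$. If~$t_\beta=\eta$, then~$U \geq \eta \mu^3/2 + o(1)$ on~$I_\beta$.
Thus, for small~$\eps$ and~$\beta=1,2,3$,
\beq \label{boundary}
t_\beta = -\eta \;\Longrightarrow\; \ell_\beta<0 \qquad \text{and} \qquad t_\beta=\eta \;\Longrightarrow\; \ell_\beta>0 \:.
\eeq

To every~$(\nu,t) \in \mathcal{K} \times [-\eta,\eta]^3$ we associate the set of all~$(\nu',t')$ with the following properties.
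The measure~$\nu' \in \mathcal{K}$ is supported, in each window~$I_\beta$, in the set~$\{U=\ell_\beta\}$.
The number~$t'_\beta$ is the point of~$[-\eta,\eta]$ closest to~$t_\beta - \ell_\beta$.
These sets are non-empty and convex. The correspondence has a closed graph, because~$U$ is continuous in~$(\nu,t,\mu)$.
By the Kakutani--Fan--Glicksberg theorem~\cite{glicksberg}, it has a fixed point.

At the fixed point, $\ell_\beta>0$ would force~$t_\beta=-\eta$, and~$\ell_\beta<0$ would force~$t_\beta=\eta$.
Both cases contradict~\eqref{boundary}. Hence~$\ell_1=\ell_2=\ell_3=0$. Thus~$U \geq 0$ in the windows, and~$U=0$ on the spectrum.
We have verified~\eqref{stable}, and part~(i) follows with~$\Sigma_\beta = I_\beta \cap \supp \nu$.

\subsection{The Width of the Bands}
Let~$\mu_-$ and~$\mu_+$ be the smallest and the largest point of~$\Sigma_\beta$. By Theorem~\ref{thmunstable}, $d := \mu_+-\mu_-$ is positive.
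Both points are minima of the $C^1$-function~$U$, so that~$U'(\mu_+)=U'(\mu_-)=0$.

For~$S \geq 1$ we write~$U=U^<+U^>$, where~$U^>$ is the contribution of the region~$s \geq S/m_\beta$ to~$U_0$.
In this region, \eqref{Gxy}, \eqref{bes2} and~\eqref{bes4} give for~$\mu \in I_\beta$ and~$j=1,2$
\[ \big| \partial_\mu^j\, \la G_{m,\mu}(s) \ra \big| \leq C\, s^j\, \big( s^{-3/2} + \eps^{3/2} \big) \:. \]
Consequently,
\beq \label{tail}
\begin{split}
\big| (U^>)'(\mu_+) - (U^>)'(\mu_-) \big| &\leq C \int_{S/m_\beta}^\infty \min(d\, s^2, s)\, \big( s^{-3/2} + \eps^{3/2} \big)\, \frac{ds}{s^3} \\
&\leq C\, d\, \Big( S^{-3/2} + \eps^{3/2} \Big( 1 + \log \frac{m_\beta}{d} \Big) \Big) \:.
\end{split}
\eeq

The function~$U^<$ is holomorphic on the disc~$|\mu-m_\beta| < m_\beta/2$. For~$\beta=2,3$, the difference
between~$U^<$ and~$\Omega - \Omega^> + \mu^3 (t_2 e_2 + t_3 e_3)$ tends to zero locally uniformly on this disc as~$\eps \searrow 0$.
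Here~$\Omega^>$ is the function~$U^>$ for~$\rho=\sigma=\delta_0$, and the above estimate shows that~$|(\Omega^>)''| \leq C S^{-3/2}$ on~$I_\beta$.
For~$\beta=1$, the argument~$y=\mu s$ is bounded by~$2S$. Thus~\eqref{Gxy} and~\eqref{Eentire} give~$|G_{m,\mu}(s)| \leq C(S) \max(m,\eps)^3$
for all~$\mu$ in the disc, if~$0 \leq s \leq S/\eps$ or~$|s| \leq 2$. Hence~$U^< - W = O(\eps^3)$ on the disc,
and the Cauchy estimates yield~$(U^<)'' = 2v_2 + O(\eps)$ on~$I_1$.

In all three cases, $(U^<)'' \geq c$ on~$I_\beta$, with~$c$ independent of~$S$, if first~$S$ is chosen large and then~$\eps$ small.
Combining this with~\eqref{tail} and~$U'(\mu_+)=U'(\mu_-)$, we obtain
\[ c \leq C \Big( S^{-3/2} + \eps^{3/2} \Big( 1+ \log \frac{m_\beta}{d} \Big) \Big) \:. \]
For large~$S$ and small~$\eps$, this gives~$\log(m_\beta/d) \geq c\, \eps^{-3/2}$. The proof of Theorem~\ref{thmexist} is complete.

\section{Outlook: The Vacuum without Sharp Masses} \label{secoutlook}
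\begin{Remark} {\bf (the action principle for the masses)}
By~\eqref{fform}, the action of Finster and Hoch~\cite[Definition~2.1]{vacstab} is a positive multiple of~$(R_0R_3)^2\, \I[\Gamma^2]$,
plus a smooth function of the two coefficients of the pole of~$f$. It is minimized for fixed~$R_3$.
Its first variation is a positive multiple of~$\int (a+b)\, d(m^3\, \delta\nu)$, for suitable~$c_0$ and~$c_1$.
Suppose that we move a small part of the measure~$m^3 \nu$ from an atom~$m_0$, in equal shares, to two nearby points~$m_0 \pm \omega$.
This preserves the constraint and, by Theorem~\ref{thmunstable}, lowers the action.
Hence this action principle has no minimizer with finitely many masses, unless their number is restricted by hand.
The instability may be confined to very small~$\omega$, as the widths in Theorem~\ref{thmexist} illustrate.
This would explain why it is not visible in numerical computations.
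\end{Remark}

\begin{Remark} {\bf (conservation laws)}
In~\cite[Theorems~5.3 and~6.3]{noether}, the Dirac charge and energy appear with prefactors given by the sum of the left and
right derivatives of~$a+b$ on the mass shells. As noted in~\cite[Appendix~B.4]{extended}, these derivatives coincide.
Proposition~\ref{prplog} extends this to all mass distributions. The prefactors therefore vanish on the spectrum of every state stable vacuum,
including those of Theorem~\ref{thmexist}. For these vacua, the conservation of the Dirac current over times shorter than the inverse width of the bands
must be related to the causal action in a different way.
\end{Remark}

\begin{Remark} {\bf (scope of the results)} \label{remscope}
We worked with one massive sector and with the kernel~\eqref{Qdef}. The proof of Theorem~\ref{thmunstable} is unchanged if any $C^2$-function is added to~$a+b$.
The bound in Theorem~\ref{thmthree}, on the other hand, uses that the regularization enters only through the five constants found in~\cite{reg}.
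In that paper, regularizations realizing~\eqref{Qdef} are constructed for Dirac sea configurations. We do not carry out this construction for the
mass distributions of Theorem~\ref{thmexist}. Further open problems are to find an explicit value for~$\delta$ in Theorem~\ref{thmthree},
and to extend the analysis to sectors containing neutrinos.
\end{Remark}

\end{document}
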